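\documentclass[aps,prd,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\GB}{{\mbox{\tiny GB}}}
\newcommand{\GR}{{\mbox{\tiny GR}}}
\newcommand{\mtr}{\dot m_{\rm tr}}
\newcommand{\mmax}{\dot m_{\rm max}}
\newcommand{\macc}{\dot m_{\rm acc}}
\newcommand{\gs}{\,{\rm g\,s^{-1}}}

\begin{document}

\title{Constraints on Einstein-dilaton-Gauss-Bonnet gravity from Mass Transfer in Black Hole X-ray Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black holes in Einstein-dilaton Gauss-Bonnet gravity carry scalar charge, and a binary containing one loses angular momentum to dipole radiation. In a short-period X-ray binary this loss forces the companion star to transfer mass, so a small transfer rate limits the coupling constant $\alpha_\GB$. In this paper, we derive an inequality between the two that holds for any amount of magnetic braking and any mass loss from the disk, and apply it to published measurements of GRO J0422+32 and A0620--00. Marginalizing over the masses, the spin and the limit on the transfer rate, we find the 90\% credible bound $\sqrt{\alpha_\GB}\lesssim0.23$\,km from GRO J0422+32. This is five times stronger than the bound from the neutron star black hole mergers of the third observing run, and it lies below the best current bounds, $0.26$--$0.28$\,km from GW230529. The result is conditional on the standard description of quiescent accretion disks. It stays below $0.28$\,km if the secular transfer rate is less than ten times the rate inferred from the 1992 outburst, and it weakens to $0.42$\,km if we use only the fact that the source is transient.
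\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave (GW) observations now test general relativity (GR) with a large catalog of compact binary mergers \cite{GWTC5}. They are well suited to theories whose corrections grow with curvature. A standard example is Einstein-dilaton Gauss-Bonnet (EdGB) gravity \cite{Kanti}, in which a scalar field couples to the Gauss-Bonnet invariant with a constant $\alpha_\GB$ of dimension length squared. At small coupling, black holes (BHs) have a scalar charge and stars have none \cite{Yagi11,Yagi15}. A binary made of a BH and a star therefore emits dipole radiation, which is strongest when the BH is light.

Table~\ref{tab:summary} collects the existing bounds. Lyu, Jiang and Yagi \cite{Lyu} analyzed neutron star black hole (NSBH) mergers, stacked them with binary black hole (BBH) events \cite{Perkins}, and obtained $\sqrt{\alpha_\GB}\lesssim1.18$\,km. The lighter primary of GW230529 later brought this down to $0.31$\,km \cite{Julie}, $0.28$\,km \cite{Sanger}, and $0.298$\,km, or $0.260$\,km with higher post-Newtonian (PN) terms \cite{Gao}. The GWTC-5.0 analysis still lists GW230529 as the most constraining event \cite{GWTC5}. The bound from low-mass X-ray binaries (LMXBs) is much weaker. Yagi \cite{Yagi12} found $1.9$\,km from the orbital decay rate of A0620--00.

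\begin{table*}[tb]
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & LMXB & Neutron & GW & GW & GW & \multicolumn{2}{c}{\textbf{Mass transfer (this work)}}\\
 & (orbital decay) & stars & (BBH) & (NSBH+BBH) & (GW230529) & A0620--00 & GRO J0422+32\\
\hline
$\sqrt{\alpha_\GB}$ [km] & 1.9 \cite{Yagi12} & 1.29 \cite{Saffer} & 1.7 \cite{Perkins} & 1.18 \cite{Lyu} & 0.28 \cite{Sanger}, 0.260 \cite{Gao} & \textbf{0.69} & \textbf{0.23}\\
\end{tabular}
\end{ruledtabular}
\caption{Upper bounds on the EdGB coupling. The last two entries rest on assumptions (A1)--(A3) of Sec.~\ref{sec:data}.}
\label{tab:summary}
\end{table*}

In this paper, we return to LMXBs with a different observable, the rate at which the companion star transfers mass. This rate is set by the loss of orbital angular momentum, and the losses other than dipole radiation can only raise it. It is a sensitive probe because the orbital velocity obeys $v^2\sim3\times10^{-6}$, while the dipole flux is enhanced over the quadrupole flux by $1/v^2$. With $\sqrt{\alpha_\GB}=0.28$\,km and a slowly spinning BH, GRO J0422+32 would transfer mass about twenty times faster than its outburst record indicates.

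The underlying idea has been used before. Will and Zaglauer \cite{Will} and Psaltis \cite{Psaltis} tested Brans-Dicke theory with accreting neutron stars, and the latter work used their mass transfer rates. Within GR, Yungelson and collaborators \cite{Yung06,Yung08} limited the transfer rates of BH transients and argued that quadrupole radiation may be enough to drive several of them, including GRO J0422+32. Our treatment of quiescent disks follows theirs and that of Ref.~\cite{Menou}. To our knowledge, these limits have not been turned into a bound on BH scalar charge.

Our results are as follows. First, we derive an upper limit on $\alpha_\GB$ in terms of the transfer rate, Eq.~\eqref{eq:master}. Second, we apply it to GRO J0422+32 with the coupling and spin priors of Ref.~\cite{Lyu} and obtain $\sqrt{\alpha_\GB}\lesssim0.23$\,km at 90\% credibility. Third, we show that the limit has a maximum as a function of the BH mass, so it can be stated without using the disputed inclination of this system. The gain over GW230529 is 12--18\% in $\sqrt{\alpha_\GB}$, or a factor of 1.6--2.2 in the dipole flux. This margin depends on accretion modeling, and we identify the changes to the inputs that would remove it.

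Section~\ref{sec:theory} reviews the theory and gives the inequality. Section~\ref{sec:data} describes the data and the inference, Sec.~\ref{sec:results} presents the bounds, and Sec.~\ref{sec:conclusion} concludes. Two appendices contain the derivations. All numbers follow from the displayed formulas and published measurements. We set $G=c=1$, so that $M_\odot=1.4766$\,km and a unit mass flow rate is $4.037\times10^{38}\gs$.

\section{Einstein-dilaton Gauss-Bonnet Gravity}
\label{sec:theory}

\subsection{Theory}

For small coupling, EdGB gravity is described by \cite{Yagi11,Lyu}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-\frac12(\nabla\phi)^2+\alpha_\GB\,\phi\,\mathcal R^2_{\rm GB}\right]+S_m ,
\end{equation}
where $\mathcal R^2_{\rm GB}=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$ and the matter action $S_m$ does not contain $\phi$. All entries of Table~\ref{tab:summary} use this normalization. We work to leading order in $\zeta\equiv16\pi\alpha_\GB^2/m_1^4$, where $m_1$ is the BH mass.

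The scalar obeys $\Box\phi=-\alpha_\GB\mathcal R^2_{\rm GB}$. Far from a BH with dimensionless spin $\chi$ it falls off as $Q/r$, with \cite{Yagi11,YYP,Berti}
\begin{equation}
Q=\frac{2\alpha_\GB\,s}{m_1},\qquad s=\frac{2\sqrt{1-\chi^2}}{1+\sqrt{1-\chi^2}} .
\label{eq:charge}
\end{equation}
A star has $Q=0$, because the source is a total divergence and there is no horizon \cite{Yagi15}.

\subsection{Radiation and Mass Transfer}

Consider a BH and a star of mass $m_2=qm_1$ on a circular orbit with separation $a$ and angular frequency $\Omega$. Let $M=m_1+m_2$, $\mu=m_1m_2/M$ and $v=(M\Omega)^{1/3}$. The scalar dipole moment $\mathbf d=Q\,\mathbf x_1$ has magnitude $Q\mu a/m_1$. It produces the wave $\phi=\mathbf n\cdot\dot{\mathbf d}/r$, whose power is
\begin{equation}
P_{\rm dip}=\oint r^2\dot\phi^2\,d^2n=\frac{4\pi}{3}|\ddot{\mathbf d}|^2=\frac13\,\zeta s^2\mu^2a^2\Omega^4 .
\end{equation}
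The quadrupole power is $P_\GR=\frac{32}{5}\mu^2a^4\Omega^6$, so
\begin{equation}
\frac{P_{\rm dip}}{P_\GR}=\frac{B}{v^2},\qquad B=\frac{5}{96}\,\zeta s^2 .
\label{eq:B}
\end{equation}
This corresponds to a relative GW phase coefficient $-4B/7$ at $-1$PN order, in agreement with Refs.~\cite{Lyu,Sanger}. Higher PN terms are smaller by $v^2$ and are negligible here.

On a circular orbit, a radiated power $P$ removes angular momentum at the rate $P/\Omega$. With $J=\mu a^2\Omega$, we obtain
\begin{equation}
-\frac{\dot J}{J}=\mu\Omega^2\left(\frac13\zeta s^2+\frac{32}{5}v^2\right)+\Gamma_{\rm other} ,
\label{eq:Jdot}
\end{equation}
where $\Gamma_{\rm other}\ge0$ accounts for magnetic braking, outflows and any circumbinary material.

Now let the star fill its Roche lobe and lose mass at the rate $\mtr=-\dot m_2$. Let $\xi=d\ln R_2/d\ln m_2$ describe how its radius $R_2$ changes along its evolutionary track. For $\xi\le1$, the orbit can lose angular momentum no faster than
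\begin{equation}
-\frac{\dot J}{J}\le\frac{4+3q}{3(1+q)}\,\frac{\mtr}{m_2} ,
\label{eq:contact}
\end{equation}
whatever fraction of the gas reaches the BH (see Appendix~\ref{app:transfer}). Combining Eqs.~\eqref{eq:Jdot} and \eqref{eq:contact} and using $\mu=m_2/(1+q)$ gives
\begin{equation}
\alpha_\GB^2\le\frac{(4+3q)\,m_1^2}{16\pi\,s^2q^2\,\Omega^2}\,\left(\mtr-\dot m_\GR\right),
\label{eq:master}
\end{equation}
where
\begin{equation}
\dot m_\GR\equiv\frac{96}{5}\,\frac{m_2^2\,\Omega^2v^2}{4+3q}
\label{eq:mGR}
\end{equation}
is the smallest rate compatible with quadrupole radiation. The limit on $\sqrt{\alpha_\GB}$ thus involves only the fourth root of the transfer rate.

\section{Data Analysis}
\label{sec:data}

Equation~\eqref{eq:master} favors a light BH, a short period and a low transfer rate. Among the BH transients compiled in Ref.~\cite{Coriat}, GRO J0422+32 has the lowest inferred rate, and its measured mass is $2.7^{+0.7}_{-0.5}M_\odot$ \cite{Casares}. We also use A0620--00, which is less constraining but whose BH nature and parameters are secure. Table~\ref{tab:input} lists the inputs.

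We make three assumptions.
\begin{enumerate}
\item[(A1)] The compact object is a BH.
\item[(A2)] The star loses mass only by Roche lobe overflow, and $\xi\le1$. Low-mass donors have $\xi$ between about $-1/3$ and $1$ \cite{RJW,Knigge}.
\item[(A3)] The secular transfer rate does not exceed the limit $\mmax$ that we infer below from recent decades.
\end{enumerate}
The motivation for (A3) is that overflow relaxes to its secular value quickly. The relaxation time is shorter than $J/|\dot J|$ by roughly the ratio of the stellar scale height to $R_2$, about $10^{-4}$ \cite{Ritter}.

\begin{table}[tb]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & GRO J0422+32 & A0620--00\\
\hline
$2\pi/\Omega$ [d] & 0.21216 \cite{Webb} & 0.32301 \cite{GH}\\
$K_2$ [km\,s$^{-1}$] & 378 \cite{Webb} & 435 \cite{Neilsen}\\
$m_1$ [$M_\odot$] & 2.7 \cite{Casares} & 6.6 \cite{Cantrell}\\
$q$ & 0.10 (Sec.~\ref{sec:bayes}) & 0.060 \cite{Neilsen}\\
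$v_{\rm in}$ [km\,s$^{-1}$] & 1181 \cite{Garcia} & 2500 \cite{Casares}\\
\hline
$a$ [$10^{10}$\,cm] & 14.97 & 26.4\\
$R_{\rm in}$ [$10^{10}$\,cm] & $\le1.69$ & $\le0.85$\\
$\macc$ & $<1.25$ & 3.4\\
$\macc+\dot m^-(R_{\rm in})$ & 5.6 & 3.7\\
$3.5\,\macc$ & 4.4 & 12\\
$\mmax$ (adopted) & 5.6 & 12\\
\end{tabular}
\end{ruledtabular}
\caption{Inputs and derived quantities. $K_2$ is the radial velocity amplitude of the star. Mass flow rates are in units of $10^{15}\gs$.}
\label{tab:input}
\end{table}

\subsection{Limits on the Transfer Rate}
\label{sec:rate}

Gas that leaves the star either accumulates in the disk until the next outburst or flows through the inner edge of the disk during quiescence.

The accumulation rate $\macc$ is estimated from the outburst energy and the recurrence time. Coriat, Fender and Dubus \cite{Coriat} find $3.4\times10^{15}\gs$ for A0620--00. For GRO J0422+32 they find less than $1.7\times10^{15}\gs$, using a recurrence time longer than 22\,yr. No second outburst has been reported since 1992, and the source was quiescent in 2020--2023 \cite{Cher}. We therefore rescale to 30\,yr, which gives $\macc<1.25\times10^{15}\gs$. The authors of Ref.~\cite{Coriat} stress that such estimates omit quiescent accretion and winds and so underestimate $\mtr$. We allow for the missing flow in two ways.

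The first follows Refs.~\cite{Yung06,Yung08}. A disk remains in its cold, quiescent state at radius $R$ only if the flow there is below \cite{LDK}
\begin{equation}
\dot m^-(R)=2.64\times10^{15}\left(\frac{R}{10^{10}\,{\rm cm}}\right)^{2.58}\left(\frac{m_1}{M_\odot}\right)^{-0.85}\gs ,
\end{equation}
where we omit a negligible dependence on the viscosity. The quiescent flow is limited by the value at the inner radius $R_{\rm in}$. The largest projected velocity $v_{\rm in}$ in the H$\alpha$ line limits that radius \cite{Menou}:
\begin{equation}
R_{\rm in}\le\frac{m_1\sin^2 i}{v_{\rm in}^2}=a\,(1+q)\left(\frac{K_2}{v_{\rm in}}\right)^2 .
\end{equation}
Here $i$ is the inclination, and we used $K_2=a\Omega\sin i/(1+q)$. Since $a\propto m_1^{1/3}$, the resulting limit scales as $m_1^{0.01}$ and is insensitive to the BH mass.

For GRO J0422+32, the line profile gives an outer disk velocity of $442\,{\rm km\,s^{-1}}$ and a ratio $0.14$ of inner to outer radius \cite{Garcia}. Hence $v_{\rm in}=442/\sqrt{0.14}=1181\,{\rm km\,s^{-1}}$. These spectra were taken two magnitudes above quiescence. Other transients in full quiescence have radius ratios of $0.05$--$0.13$ \cite{Casares}, which would give a smaller limit. We find $\dot m^-(R_{\rm in})\le4.37\times10^{15}\gs$.

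This prescription is not a strict upper limit, because a disk with a torque-free inner edge can carry more than $\dot m^-(R_{\rm in})$. As a second estimate we therefore use the time-dependent disk model of A0620--00 in Ref.~\cite{MHM}, which includes evaporation and wind loss in quiescence. Its preferred transfer rate is $1.9\times10^{-10}M_\odot\,{\rm yr}^{-1}=1.2\times10^{16}\gs$, or $3.5\,\macc$. We apply this ratio to both systems and take $\mmax$ to be the larger of the two estimates.

\subsection{Bayesian Inference}
\label{sec:bayes}

Write $x=\sqrt{\alpha_\GB}$. For the inference we drop $\dot m_\GR$ from Eq.~\eqref{eq:master}, which only weakens the inequality. It then reads $x\le X$, with
\begin{equation}
X=\left[\frac{(4+3q)\,m_1^2\,\mmax}{16\pi\,s^2q^2\,\Omega^2}\right]^{1/4}.
\label{eq:X}
\end{equation}
Since $\Gamma_{\rm other}$ is unknown, we treat the data as an upper limit and use a likelihood that is constant for $x\le X$ and zero otherwise. As in Ref.~\cite{Lyu}, the priors are uniform in $x$ on $[0,5]$\,km and uniform in $\chi$ on $[0,0.99]$.

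We take $m_1$, $q$ and $\mmax$ to be independent and log-normal, with the medians of Table~\ref{tab:input}. For GRO J0422+32 the widths are chosen as follows.
\begin{itemize}
\item The width of $\ln m_1$ is $0.23$, from the larger error bar of Ref.~\cite{Casares}.
\item The width of $\ln q$ is $0.3$. This spans the published values $0.109\pm0.009$ \cite{Filippenko}, $0.089\pm0.016$ \cite{Garcia}, $0.116^{+0.079}_{-0.071}$ \cite{Harlaftis} and $0.07$ \cite{Petrov}.
\item The width of $\ln\mmax$ is $\ln2$, the size of the individual errors quoted in Ref.~\cite{Coriat}.
\end{itemize}
The factor $(4+3q)^{1/4}$ changes by about 1\% over the relevant range, and we fix it at its central value. Then
\begin{equation}
X=X_0\,s^{-1/2}e^{\sigma Z},
\label{eq:lognormal}
\end{equation}
where $Z$ is a standard normal variable, $X_0$ is Eq.~\eqref{eq:X} at the medians with $s=1$, and
\begin{equation}
\sigma^2=\frac{0.23^2}{4}+\frac{0.3^2}{4}+\frac{(\ln2)^2}{16}\simeq(0.26)^2 .
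\end{equation}
We use the same $\sigma$ for A0620--00, although its masses are better known.

The marginal posterior is $p(x)\propto{\rm Prob}(X\ge x)$, which is negligible at the upper end of the prior. Integrating it gives
\begin{equation}
{\rm Prob}(x>y\,|\,{\rm data})=\frac{\langle\max(X-y,0)\rangle}{\langle X\rangle} .
\label{eq:tail}
\end{equation}
Appendix~\ref{app:posterior} shows that this is at most $0.10$ for $y=1.18\,X_0$. The 90\% credible bound is therefore
\begin{equation}
\sqrt{\alpha_\GB}\lesssim1.18\,X_0 .
\label{eq:quantile}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Fiducial Bounds}

For GRO J0422+32 we have $m_1=3.987$\,km, $\Omega^{-1}=8.746\times10^8$\,km and $\mmax=1.387\times10^{-23}$. Equation~\eqref{eq:X} becomes
\begin{align}
X={}&0.195\,{\rm km}\;s^{-1/2}\left(\frac{m_1}{2.7M_\odot}\right)^{1/2}\left(\frac{0.1}{q}\right)^{1/2}\nonumber\\
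&\times\left(\frac{\mmax}{5.6\times10^{15}\gs}\right)^{1/4},
\end{align}
and Eq.~\eqref{eq:quantile} gives our main result,
\begin{equation}
\sqrt{\alpha_\GB}\lesssim0.23\,{\rm km}\qquad(90\%\ \text{credible}).
\label{eq:main}
\end{equation}

For A0620--00 we have $m_1=9.746$\,km, $\Omega^{-1}=1.332\times10^9$\,km and $\mmax=2.97\times10^{-23}$. These give $X_0=0.583$\,km and $\sqrt{\alpha_\GB}\lesssim0.69$\,km. This bound is weaker than that of GW230529, but stronger than both the stacked bound of Ref.~\cite{Lyu} and the orbital decay bound from the same binary \cite{Yagi12}.

At these limits $\zeta\simeq6\times10^{-4}$ and $1\times10^{-3}$, respectively. Both are far inside the small coupling range $\zeta\le0.5$ used in Refs.~\cite{Perkins,Lyu}.

The argument also applies to any theory with a dipole flux of the form \eqref{eq:B}, for which it gives
\begin{equation}
B\le\frac{5}{96}\,\frac{(4+3q)\,\mmax}{m_2^2\,\Omega^2}.
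\end{equation}
At the central values this is $1.5\times10^{-5}$ for GRO J0422+32 and $3.4\times10^{-5}$ for A0620--00. For comparison, orbital decay in LMXBs gives $2\times10^{-3}$ \cite{Barausse}. The theory-agnostic limit $8\times10^{-5}$ on the $-1$PN phase coefficient of GW230529 \cite{Sanger} corresponds to $1.4\times10^{-4}$.

\subsection{Effects of Astrophysical Uncertainties}
\label{sec:syst}

We next examine how Eq.~\eqref{eq:main} depends on the inputs, starting with the transfer rate. Table~\ref{tab:syst} shows five choices. The bound is below $0.26$\,km for $\mmax<9\times10^{15}\gs$ and below $0.28$\,km for $\mmax<1.2\times10^{16}\gs$. These thresholds are seven and ten times $\macc$. The lower velocity $v_{\rm in}=1000\,{\rm km\,s^{-1}}$ adopted in Ref.~\cite{Menou} brings the bound to the level of GW230529. The last row uses only the requirement that the disk be unstable, with the critical rate implied by Table~3 of Ref.~\cite{Coriat}. With that input alone, we do not improve on GW230529.

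\begin{table}[tb]
\begin{ruledtabular}
\begin{tabular}{lccc}
Limit on $\mtr$ & $\mmax$ & $X_0$ & 90\% bound\\
 & [$10^{15}\gs$] & [km] & [km]\\
\hline
$\macc$ only & 1.25 & 0.134 & 0.16\\
$3.5\,\macc$ & 4.4 & 0.183 & 0.22\\
\textbf{Fiducial} & \textbf{5.6} & \textbf{0.195} & \textbf{0.23}\\
$v_{\rm in}=1000\,{\rm km\,s^{-1}}$ & 11.6 & 0.234 & 0.28\\
Disk instability only & 65 & 0.360 & 0.42\\
\end{tabular}
\end{ruledtabular}
\caption{Bounds on $\sqrt{\alpha_\GB}$ from GRO J0422+32 for different limits on the transfer rate. The first row omits quiescent accretion and is optimistic.}
\label{tab:syst}
\end{table}

The BH mass is also debated. Light curve modeling gives lower inclinations than Ref.~\cite{Casares}, leading to $3.97\pm0.95M_\odot$ with $q=0.116$ \cite{Gelino} and $6.5\pm2.9M_\odot$ with $q\simeq0.07$ \cite{Cher}. These values would raise $X_0$ to $0.22$\,km and $0.36$\,km. For a heavier binary, however, the term $\dot m_\GR$ that we dropped uses up most or all of the allowed rate.

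We can use this to eliminate $m_1$. At fixed $q$ and $\Omega$, Eq.~\eqref{eq:mGR} gives $\dot m_\GR\propto m_1^{8/3}$, and Eq.~\eqref{eq:master} is proportional to $m_1^2(\mmax-\dot m_\GR)$. Its derivative with respect to $m_1$ is proportional to $2\mmax-\frac{14}{3}\dot m_\GR$, so the maximum lies at $\dot m_\GR=\frac37\mmax$. For $q=0.1$ we have $\dot m_\GR=1.10\times10^{15}\gs$ at $2.7M_\odot$, which places the maximum at $3.62M_\odot$. For every BH mass, therefore,
\begin{equation}
\sqrt{\alpha_\GB}\le\frac{0.196\,{\rm km}}{\sqrt s}\left(\frac{0.1}{q}\right)^{7/8}\left(\frac{\mmax}{5.6\times10^{15}\gs}\right)^{7/16},
\label{eq:envelope}
\end{equation}
up to the slowly varying factors $1+q$ and $4+3q$. At the central values of $q$ and $\mmax$, this is within 1\% of the fiducial limit. The price is a steeper dependence on those two quantities. For $q=0.07$ the coefficient becomes $0.27$\,km.

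The mass ratio is thus the most important orbital parameter. Its most precise determinations use the H$\alpha$ wings, which need not follow the BH exactly \cite{Filippenko}. Doubling the width of $\ln q$ gives $\sigma=0.365$ and raises the 90\% bound to about $0.26$\,km. The response of the star matters less. Even $\xi=2$ would raise the bound by only 8\% (Appendix~\ref{app:transfer}).

Finally, (A1) and (A3) could fail. The mass of Ref.~\cite{Casares} is close to the neutron star range, and if the object were a neutron star only the A0620--00 bound would remain. As for (A3), the period of A0620--00 is observed to decrease by $0.6\,{\rm ms\,yr^{-1}}$ \cite{GH}. If this decay were secular, it would drive about ten times the rate $\mmax$ that we adopt for that system. Assumption (A3) requires it to be a short-term variation, such as those caused by stellar activity \cite{Applegate}. The data used here cannot exclude that either system is in a long phase of transfer below its secular rate.

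\section{Conclusions and Discussion}
\label{sec:conclusion}

We have shown that mass transfer in BH X-ray binaries limits scalar dipole radiation through Eq.~\eqref{eq:master}. Under assumptions (A1)--(A3), GRO J0422+32 gives $\sqrt{\alpha_\GB}\lesssim0.23$\,km at 90\% credibility. This improves on the $1.18$\,km of Ref.~\cite{Lyu} and on the $0.26$--$0.28$\,km from GW230529.

The improvement over GW230529 is conditional, and its size is smaller than the spread in Table~\ref{tab:syst}. The improvement over Ref.~\cite{Lyu} holds in every row of that table. Our bound uses no GW data, so it also checks the GW230529 result independently, at an orbital frequency about five orders of magnitude lower.

Two measurements of GRO J0422+32 would sharpen the test. A precise rotational broadening of the star would fix $q$. A measurement of the H$\alpha$ wings in full quiescence would constrain the quiescent flow, whose limit scales as $v_{\rm in}^{-5.16}$. Equation~\eqref{eq:master} can also be applied directly to any other light BH found in a short-period transient.

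\appendix

\section{Angular Momentum Balance}
\label{app:transfer}

Here we derive Eq.~\eqref{eq:contact} by the standard argument for Roche lobe overflow \cite{RJW}. Let $u=\mtr/m_2$, and let a fraction $b\in[0,1]$ of the transferred gas leave the binary. Averaged over outburst cycles,
\begin{equation}
\frac{\dot m_2}{m_2}=-u,\quad\frac{\dot m_1}{m_1}=(1-b)\,qu,\quad\frac{\dot M}{M}=-\frac{bq\,u}{1+q}.
\end{equation}
The angular momentum carried away by this gas is part of $\Gamma_{\rm other}$. We neglect the spin of the star, which is about 1\% of $J$.

The Roche lobe radius is $0.462\,a\,(m_2/M)^{1/3}$ \cite{Paczynski}. Setting it equal to $R_2$ and differentiating, we find
\begin{equation}
-\xi u=\frac{\dot a}{a}-\frac u3+\frac{bq\,u}{3(1+q)} .
\end{equation}
From $J=m_1m_2\sqrt{a/M}$ we also have
\begin{equation}
\frac{\dot J}{J}=(1-b)\,qu-u+\frac{\dot a}{2a}+\frac{bq\,u}{2(1+q)} .
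\end{equation}
Eliminating $\dot a$ gives
\begin{equation}
-\frac{\dot J}{J}=u\left[\frac{5+3\xi}{6}-(1-b)\,q-\frac{bq}{3(1+q)}\right].
\end{equation}
The bracket increases with $b$, since $q>q/[3(1+q)]$. Its value at $b=1$ therefore bounds it:
\begin{equation}
-\frac{\dot J}{J}\le\frac{u}{3(1+q)}\left[\frac{(5+3\xi)(1+q)}{2}-q\right].
\end{equation}
For $\xi\le1$ the last bracket is at most $4+3q$, which proves Eq.~\eqref{eq:contact}. For $\xi=2$ and $q=0.1$ it equals $5.95$ instead of $4.3$, and $X$ grows by the factor $(5.95/4.3)^{1/4}=1.08$.

\section{Evaluation of the Posterior}
\label{app:posterior}

Here we bound Eq.~\eqref{eq:tail}. Let $w=s^{-1/2}$ and $\bar X=X_0e^{\sigma^2/2}$. At fixed spin, the Gaussian integral over $Z$ gives
\begin{equation}
F(w)\equiv\langle\max(X-y,0)\rangle_Z=\bar Xw\;C\!\left(\frac{y}{\bar Xw}\right),
\end{equation}
with
\begin{equation}
C(r)=\Phi\!\left(\frac\sigma2-\frac{\ln r}{\sigma}\right)-r\,\Phi\!\left(-\frac\sigma2-\frac{\ln r}{\sigma}\right),
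\end{equation}
where $\Phi$ is the standard normal distribution function.

The spin average of $w$ is elementary. With $\beta=\sqrt{1-\chi^2}$, the substitution $t=\sqrt{1-\beta}$ gives $w\,d\chi=\sqrt{2(1-t^2)}\,dt$. Hence
\begin{equation}
W(\chi)\equiv\int_0^\chi w\,d\chi'=\frac{\sqrt{\beta(1-\beta)}+\arccos\sqrt\beta}{\sqrt2},
\end{equation}
so that $\langle w\rangle=W(0.99)/0.99=1.0956$ and $\langle X\rangle=\bar X\langle w\rangle$.

The function $F$ is convex, being an average of convex functions of $w$. Divide the spin range at the points $\chi_k$ of Table~\ref{tab:quad}. On each interval $F$ lies below its chord. Integrating the chord over an interval assigns the weight
\begin{equation}
\frac{W(\chi_{k+1})-W(\chi_k)-w_k(\chi_{k+1}-\chi_k)}{w_{k+1}-w_k}
\end{equation}
to its upper end and the rest of $\chi_{k+1}-\chi_k$ to its lower end. Adding the weights at each point and dividing by $0.99$ defines probabilities $p_k$, for which
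\begin{equation}
{\rm Prob}(x>y\,|\,{\rm data})\le\sum_k\frac{p_kw_k}{\langle w\rangle}\,C(r_k),\qquad r_k=\frac{y}{\bar Xw_k}.
\end{equation}
For $\sigma=0.26$ and $y=1.18\,X_0$, the entries of Table~\ref{tab:quad} give
\begin{equation}
0.0301+0.0343+0.0247+0.0107=0.0998 ,
\end{equation}
which establishes Eq.~\eqref{eq:quantile}. For $\sigma=0.365$, the same sum reaches $0.10$ at $y\simeq1.36\,X_0$, the value used in Sec.~\ref{sec:syst}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\chi_k$ & $w_k$ & $W(\chi_k)$ & $p_k$ & $r_k$ & $C(r_k)$\\
\hline
0    & 1      & 0       & 0.6084 & 1.1408 & 0.0541\\
0.80 & 1.1547 & 0.83058 & 0.2986 & 0.9879 & 0.1090\\
0.95 & 1.4496 & 1.01914 & 0.0795 & 0.7870 & 0.2352\\
0.99 & 2.0111 & 1.08460 & 0.0135 & 0.5673 & 0.4338\\
\end{tabular}
\end{ruledtabular}
\caption{Terms in the spin average for $\sigma=0.26$ and $y=1.18\,X_0$.}
\label{tab:quad}
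\end{table}

\end{document}
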